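\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title[Lacunary sequences at intermediate scales]{Optimal Poisson and normal approximation for lacunary sequences at intermediate scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

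\begin{abstract}
Let $(a_n)_{n=1}^\infty$ be a real-valued lacunary sequence, and let $S_N(L,\alpha)$ count the points $\alpha a_1,\dots,\alpha a_N$ modulo one in a random arc of length $L/N$. For almost all $\alpha$, and uniformly in $1\le L\le N$, we bound both the distance from $S_N(L,\alpha)$ to the Poisson law and the error term in its variance. In particular, the central limit theorem, previously known for $L=N^{o(1)}$, holds whenever $L\to\infty$ and $L=o(N/(\log\log N\log\log\log N))$. This range is optimal. Our bounds are attained by $a_n=2^n$ for all $L=o(N)$, and by every lacunary sequence for $L\le N/(\log\log N(\log\log\log N)^2)$. In measure, both errors tend to zero for all $L=o(N)$.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of real numbers is uniformly distributed modulo one if each arc of $\T=\R/\Z$ receives, in the limit, a proportion of its terms equal to the length of the arc. By a result going back to Weyl \cite{Weyl}, the dilates $(\alpha a_n)_{n=1}^\infty$ of a well-separated sequence have this property for almost all $\alpha$. Throughout the paper $(a_n)_{n=1}^\infty$ is a real-valued \emph{lacunary} sequence: $a_1>0$, and for some $C>1$,
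\[
a_{n+1}\ge Ca_n\qquad(n\ge1).
\]

Typical dilates of lacunary sequences resemble independent random points at both the largest and the smallest scale. For integer sequences, Philipp \cite{Philipp} proved a bounded law of the iterated logarithm for the discrepancy, and Rudnick and Zaharescu \cite{RZ} proved that the statistics at the scale $1/N$ are Poissonian. For real sequences, Poissonian pair correlation is due to Rudnick and Technau \cite{RT}, and the higher correlations to Chaubey and Yesha \cite{CY}.

We are concerned with all the scales in between. Let $\chi_u$ be the indicator function of the arc $[-u/2,u/2]\subseteq\T$, and for $1\le L\le N$ put
\[
S_N(L,\alpha)(x)=\sum_{k=1}^N\chi_{L/N}(\alpha a_k-x).
\]
For fixed $\alpha$ and uniformly random $x\in\T$, this is a random variable with mean $L$. We study its variance (the \emph{number variance}) and its distance to the Poisson law,
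\begin{align*}
\Sigma_N^2(L,\alpha)&=\int_\T\big(S_N(L,\alpha)(x)-L\big)^2\,dx,\\
D_N(L,\alpha)&=\sup_{y\in\R}\Big|\meas\{x\in\T:S_N(L,\alpha)(x)\le y\}-\sum_{0\le j\le y}e^{-L}\frac{L^j}{j!}\Big|.
\end{align*}

Yesha \cite{Yesha} proved that $\Sigma_N^2\sim L$ holds in measure for $L=O(N^{1-\epsilon})$ and almost surely for $L=O(N^{1/2-\epsilon})$. He also proved an almost sure central limit theorem for $S_N$ when $L\to\infty$ and $L=N^{o(1)}$. Both almost sure results require a bound on $L(N+1)-L(N)$. For integer lacunary sequences, a theorem of Aistleitner and Yesha \cite{AY} gives $\Sigma_N^2\sim L$ almost surely for $L\le N^{1-\epsilon}$. They remark that their method reaches $N/(\log N)^\kappa$ for some $\kappa$, and ask how the true threshold compares with that of independent points. For independent points, Aistleitner, H\"ormann and Manskova \cite{AHM} recently showed that the exact range is $L=o(N/\log\log N)$. We know of no extension of the central limit theorem of \cite{Yesha} to any power of $N$.

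Our main result covers both statistics and all scales. Set
\[
\cE_N(L)=\sqrt{\frac{L\log\log N}{N}}+\frac{L\log\log N}{N}\,\log\frac{eN}{L}.
\]

\begin{thm}\label{thm:main}
There is a constant $c_0$, depending only on $C$, such that for almost all $\alpha\in\R$, all $N\ge N_0(\alpha)$ and all $1\le L\le N$,
\[
D_N(L,\alpha)+\Big|\frac{\Sigma_N^2(L,\alpha)}{L}-1\Big|\le c_0\,\cE_N(L).
\]
\end{thm}

Together with the Berry--Esseen bound for the Poisson law, this gives the following. No regularity of $L$ is needed, and the exceptional set does not depend on $L$.

\begin{cor}\label{cor:CLT}
For almost all $\alpha\in\R$ and every sequence $L=L(N)\ge1$ with
\begin{equation}\label{eq:range}
L=o\Big(\frac{N}{\log\log N\,\log\log\log N}\Big),
\end{equation}
we have $\Sigma_N^2(L,\alpha)\sim L$. If moreover $L\to\infty$, then
\[
\sup_{y\in\R}\Big|\meas\Big\{x:\frac{S_N(L,\alpha)(x)-L}{\sqrt L}\le y\Big\}-\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-t^2/2}\,dt\Big|\ll\frac1{\sqrt L}+\cE_N(L)\longrightarrow0.
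\]
\end{cor}

Neither term of $\cE_N(L)$ can be improved.

\begin{thm}\label{thm:sharp}
Let $L=L(N)\ge1$, and assume that one of the following holds:
\begin{enumerate}
\item[(a)] $L\le N/(\log\log N(\log\log\log N)^2)$ for all large $N$;
\item[(b)] $a_n=2^n$ and $L=o(N)$.
\end{enumerate}
Then for almost all $\alpha\in\R$,
\[
\limsup_{N\to\infty}\frac{D_N(L,\alpha)}{\min\{1,\cE_N(L)\}}\ge c,\qquad
\limsup_{N\to\infty}\frac{|\Sigma_N^2(L,\alpha)-L|}{L\,\cE_N(L)}\ge c,
\]
where $c>0$ depends only on $C$.
\end{thm}

Thus, in the range (a), \emph{every} lacunary sequence obeys a bounded law of the iterated logarithm: both errors have exact upper order $\sqrt{L\log\log N/N}$. By (b), both conclusions of Corollary \ref{cor:CLT} fail almost surely for $a_n=2^n$ and $L=\epsilon N/(\log\log N\log\log\log N)$, for each $\epsilon>0$. Hence \eqref{eq:range} is the exact range for the class of lacunary sequences, and it is shorter than the range found in \cite{AHM} for independent points. The reason is that an excess of zeros among the binary digits of $\alpha$ biases the points $2^n\alpha$ at all dyadic scales at once. We do not determine the threshold of each individual lacunary sequence.

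If we only ask for convergence in measure, the iterated logarithms disappear.

\begin{thm}\label{thm:measure}
Let $I$ be an interval of length one. For large $N$, all $1\le L\le N$ and all integers $2\le m\le\log N$,
\[
\Big(\int_I\Big(D_N(L,\alpha)+\Big|\frac{\Sigma_N^2(L,\alpha)}L-1\Big|\Big)^m d\alpha\Big)^{1/m}\ll_C\sqrt{\frac{mL}N}+\frac{mL}N\log\frac{eN}L.
\]
\end{thm}

Taking $m=2$, both errors tend to zero in measure for all $L=o(N)$. Taking $m=\lfloor\log N\rfloor$, we see that for $L=O(N^{1-\epsilon})$ the exceptional measure $O(N^{-\epsilon/2})$ in \cite[Theorem 1.1]{Yesha} improves to $O(\exp(-c_\epsilon\log^2N))$.

The proofs in \cite{Yesha} go through correlation functions and the counting of solutions of Diophantine inequalities. We instead reveal the points one at a time, as in Lindeberg's method, and approximate the number variance and the characteristic function of $S_N$ by martingales in $\alpha$. Martingale approximation of lacunary sums goes back to Berkes \cite{Berkes} and to Philipp and Stout \cite{PS}. In our setting the function being summed is random, and is built from the counting function itself. The main task is to show that little of its mass lies at low frequencies, which we do by feeding the martingale estimate back into itself.

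\section{Martingale approximation}

It suffices to consider $\alpha$ in an interval $[z,z+1)$ with $z\in\Z$. We write $\PP$ for Lebesgue measure on it, and $[X]_m=(\E|X|^m)^{1/m}$. The norms $\|\cdot\|_p$, convolutions and unmarked integrals refer to $\T$, and $e(y)=e^{2\pi iy}$. Implied constants depend only on $C$, and $N$ is large in terms of $C$ and $a_1$. We write $X\lesssim Y$ for $X\ll(\log N)^{O(1)}Y$. The letter $m$ denotes an integer with $2\le m\le m_*:=\lceil3\log N\rceil$. We often use
\begin{equation}\label{eq:max}
\Big[\max_{b\le M}|X_b|\Big]_m\le M^{1/m}\max_{b\le M}[X_b]_m.
\end{equation}
For $m=m_*$, a maximum over $N^{O(1)}$ variables therefore costs only a constant factor.

Put
\[
\nu=N^{-100},\qquad r=\lceil301\log N/\log C\rceil,\qquad B=r^2,\qquad R=2B.
\]
Let $\ell_0=1$, and for $k\ge1$ let $\ell_k$ be the largest integer power of $2$ not exceeding $\nu/a_k$. The dyadic intervals of length $\ell_k$ generate a $\sigma$-algebra $\cF_k$, and we write $\E_k=\E(\,\cdot\mid\cF_k)$. The variable $Y_k=a_k\ell_k\lfloor\alpha/\ell_k\rfloor$ is $\cF_k$-measurable, and
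\begin{equation}\label{eq:scales}
|Y_k-\alpha a_k|\le\nu,\qquad a_k\ell_l\ge\nu^{-2}\quad\text{for }k\ge l+r.
\end{equation}
For $n\le N$, the function
\[
S_{n,u}(x)=\sum_{k\le n}\chi_u(Y_k-x)
\]
agrees with $S_n(nu,\alpha)$ outside a set of measure $O(N\nu)$. We work with it from now on; this changes our two statistics by the negligible amount $O(N^{-97})$.

For a function $G$ on $\T$, let $\|G\|_{BV}$ be the sum of its supremum norm and its total variation, and let
\[
\|G\|_{(J)}=\Big(\sum_{J\le|j|<2J}|\widehat G(j)|^2\Big)^{1/2},\qquad\|G\|_*=\sum_J\|G\|_{(J)}.
\]
Sums over $J$ always run over $1,2,4,\dots$.

\begin{lem}\label{lem:mix}
Let $l\ge0$ and $k>k'\ge l+r$.
\begin{enumerate}
\item[(i)] Both $\E_lf(Y_{k'})$ and $\E_lf(Y_k-Y_{k'})$ equal $\int f+O(\nu\|f\|_{BV})$.
\item[(ii)] If $\int f_2=0$, then $\E_l\big(f_1(Y_{k'})f_2(Y_k)\big)\ll(C^{k'-k}+\nu)\|f_1\|_{BV}\|f_2\|_{BV}$.
\item[(iii)] If $G$ is Lipschitz with $\int G=0$, and $\cB\subseteq[l+r,N]$ is a set of integers, then
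\[
\Big(\E_l\Big|\sum_{k\in\cB}G(Y_k)\Big|^2\Big)^{1/2}\ll|\cB|^{1/2}\|G\|_*+N\nu\|G'\|_\infty.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We work on an atom of $\cF_l$. By \eqref{eq:scales}, the variables $\alpha a_{k'}$, $\alpha a_k$ and $\alpha(a_k-a_{k'})$ have densities $1+O(\nu^2)$ modulo one. The variation of $f$ on $[y-2\nu,y+2\nu]$ has integral $O(\nu\|f\|_{BV})$ over $y$. So in all three statements we may replace each $Y_k$ by $\alpha a_k$, and (i) follows.

For (ii), integrate by parts. The function $f_2(\alpha a_k)$ has a primitive bounded by $\|f_2\|_\infty/a_k$, and $f_1(\alpha a_{k'})$ has variation $O(a_{k'}\ell_l\|f_1\|_{BV})$ on the atom.

For (iii), fix $J$, and restrict $k$ to a residue class modulo $\lceil\log4/\log C\rceil$. The frequencies $ja_k$ with $J\le|j|<2J$ are then separated by at least $a_{l+r}/2\ge1/\ell_l$. The mean square of an exponential sum with such frequencies over an interval of length $\ell_l$ is at most a constant times the sum of the squared moduli of its coefficients \cite{MV}. It is therefore $O(|\cB|\,\|G\|_{(J)}^2)$. Now apply the triangle inequality.
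\end{proof}

We use the Burkholder--Rosenthal inequality in the form of Pinelis \cite[Theorem 4.1]{Pinelis}. If $d_1,d_2,\dots$ are martingale differences and $V$ is the sum of their conditional variances, then
\begin{equation}\label{eq:BR}
\Big[\max_n\Big|\sum_{k\le n}d_k\Big|\Big]_m\ll\sqrt m\,[V^{1/2}]_m+m\Big[\max_k|d_k|\Big]_m,
\end{equation}
with an absolute constant. For $k>R$ put $k^*=B\lfloor(k-r)/B\rfloor$, so that
\[
k-R+r\le k^*\le k-r.
\]

\begin{lem}\label{lem:mart}
Let $\mathcal K\subseteq(R,N]$ be a set of integers.
\begin{enumerate}
\item[(i)] Let $\eta_k$ be $\cF_k$-measurable, with $|\eta_k|\le A$ and $\E_{k-R}|\eta_k|^2\le\sigma_k^2$ for constants $A,\sigma_k$. Then
\[
\Big[\sum_{k\in\mathcal K}(\eta_k-\E_{k-R}\eta_k)\Big]_{m_*}\lesssim A+\Big(\sum_{k\in\mathcal K}\sigma_k^2\Big)^{1/2}.
\]
\item[(ii)] Let $G_l$ be $\cF_l$-measurable random Lipschitz functions with $\int G_l=0$, and put $\Gamma=\max_l(\|G_l\|_\infty+N^{-50}\|G_l'\|_\infty)$. Then
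\[
\Big[\max_n\Big|\sum_{k\in\mathcal K,\,k\le n}G_{k^*}(Y_k)\Big|\Big]_m\ll\sqrt m\Big(\sum_{k\in\mathcal K}\big[\|G_{k^*}\|_*\big]_m^2\Big)^{1/2}+mB[\Gamma]_m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply \eqref{eq:BR} in each residue class modulo $R$. For (ii), let $\xi_l$ be the sum of the terms with $k^*=l$. It is $\cF_{l+2B}$-measurable, its partial sums are at most $B\Gamma$ in modulus, and $\E_l\xi_l\ll N^{-49}\Gamma$ by Lemma \ref{lem:mix}(i). The variables $\xi_l-\E_l\xi_l$ form two martingale difference sequences, according to the parity of $l/B$. Apply \eqref{eq:BR}, Lemma \ref{lem:mix}(iii) and Minkowski's inequality.
\end{proof}

\section{The number variance}

Write
\[
\Lambda(s)=\log(e/s),\qquad\varepsilon_m(s)=\sqrt{ms}+ms\Lambda(s),\qquad W_n(j)=\sum_{k\le n}e(-jY_k),
\]
and note that $s\Lambda(s)$ increases on $(0,1]$. By a \emph{weight} we mean an even function $\omega:\Z\to[-1,1]$ supported on $0<|j|<2N^5$. We set
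\[
Q_n(\omega)=\sum_j\omega(j)\big(|W_n(j)|^2-n\big),\qquad Q^*(\omega)=\max_{n\le N}|Q_n(\omega)|.
\]

\begin{prop}\label{prop:quad}
\begin{enumerate}
\item[(i)] For dyadic $J\le N^5$ we have
\[
\Big[\max_{n\le N}\sum_{J\le|j|<2J}|W_n(j)|^2\Big]_m\ll N(J+m).
\]
\item[(ii)] If $1/N\le s\le1$ and $\omega$ is a weight with $|\omega(j)|\le|js|^{-3/2}$, then
\[
[Q^*(\omega)]_m\ll(N/s)\,\varepsilon_m(s).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega$ be any weight, and put $H=1+\sum_j|\omega(j)|$ and $K(y)=\sum_j\omega(j)e(jy)$. Then $\|K\|_\infty\le H$, $\|K\|_2^2\le H$ and $\|K'\|_\infty\le N^{11}$. Define
\[
G_l(y)=\sum_{k\le l}K(y-Y_k)=\sum_j\omega(j)W_l(j)e(jy),\qquad\eta_k=\sum_{k^*<k'<k}K(Y_k-Y_{k'}).
\]
Since $Q_n(\omega)=2\sum_{k'<k\le n}K(Y_k-Y_{k'})$, we have
\begin{equation}\label{eq:Qdec}
Q_n(\omega)=2\sum_{R<k\le n}G_{k^*}(Y_k)+\cR_n,\qquad\cR_n=2\sum_{R<k\le n}\eta_k+O(R^2H).
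\end{equation}
By Lemma \ref{lem:mix}(i), $\E_{k-R}\eta_k\ll N^{-80}$ and $\E_{k-R}\eta_k^2\ll R^2H$; also $|\eta_k|\le RH$. The same bounds hold for $K(y-Y_k)$, for each fixed $y$. We apply Lemma \ref{lem:mart}(i), and then \eqref{eq:max} over $n$, $l$ and $y\in N^{-12}\Z/\Z$. As $\|G_l'\|_\infty\le N^{12}$, we get
\begin{equation}\label{eq:Qerr}
\Big[\max_n|\cR_n|\Big]_{m_*}+[\Gamma]_{m_*}\lesssim H+\sqrt{NH}.
\end{equation}
Lemma \ref{lem:mart}(ii) now gives
\begin{equation}\label{eq:Qself}
[Q^*(\omega)]_m\ll\sqrt{mN}\max_l\big[\|G_l\|_*\big]_m+(\log N)^{O(1)}(H+\sqrt{NH}).
\end{equation}

Let $X$ be the left side of (i), and take $\omega$ to be the indicator of $J\le|j|<2J$. Then $[\|G_l\|_*]_m\le\sqrt X$, so $X\ll NJ+\sqrt{mNX}$ by \eqref{eq:Qself}. This proves (i). In (ii) we have $H\ll1/s\le N$, and by (i),
\begin{equation}\label{eq:Gstar}
\big[\|G_l\|_*\big]_m\ll\sum_J\min\{1,(Js)^{-3/2}\}\sqrt{N(J+m)}\ll\sqrt{N/s}\,\big(1+\sqrt{ms}\,\Lambda(s)\big).
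\end{equation}
Inserting this in \eqref{eq:Qself} completes the proof.
\end{proof}

Let $\gamma_u=\chi_u-u$ and $U_{n,u}=S_{n,u}-nu$. Then $\widehat U_{n,u}(j)=\widehat\gamma_u(j)W_n(j)$, where $\widehat\gamma_u(j)=\sin(\pi ju)/(\pi j)$ for $j\ne0$.

\begin{cor}\label{cor:var}
For $1/N\le s\le1$ and $0<u\le s$,
\[
\Big[\max_{n\le N}\big|\|U_{n,u}\|_2^2-nu\big|\Big]_m\ll Ns\,\varepsilon_m(s).
\]
If $m\ge4$, the maximum may also be taken over $u\in[s/2,s]$. Moreover, for $n\le N$ and $u,u'\in(0,1]$,
\begin{equation}\label{eq:Uinc}
\big[\|U_{n,u}-U_{n,u'}\|_2^2\big]_{m_*}\lesssim N|u-u'|+N^{-3}.
\end{equation}
\end{cor}

\begin{proof}
In both $L^2$ norms, the frequencies $|j|>N^5$ contribute $O(N^{-3})$ to the square. Put $\omega_u(j)=\widehat\gamma_u(j)^2/s^2$ for $0<|j|\le N^5$. Since $\|\gamma_u\|_2^2=u(1-u)$,
\begin{equation}\label{eq:varQ}
\|U_{n,u}\|_2^2-nu=s^2Q_n(\omega_u)+O(Ns^2),
\end{equation}
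and Proposition \ref{prop:quad}(ii) gives the first claim. If $u,u'\le s$ and $|u-u'|=\eta s$, then
\[
|\omega_u(j)-\omega_{u'}(j)|\ll\min\{\eta,\eta|js|^{-1},|js|^{-2}\}\le\sqrt\eta\,\min\{1,|js|^{-3/2}\},
\]
so $[Q^*(\omega_u-\omega_{u'})]_m\ll\sqrt\eta\,(N/s)\varepsilon_m(s)$. We approximate $u$ successively by points of $2^{-b}s\Z$, $b\ge1$, and use \eqref{eq:max} at each step. The second claim follows since $\sum_b2^{b/m-b/2}\ll1$. Finally, \eqref{eq:Uinc} follows from Proposition \ref{prop:quad}(i) and $|\widehat\gamma_u(j)-\widehat\gamma_{u'}(j)|\le\min\{|u-u'|,1/|j|\}$.
\end{proof}

\section{The characteristic function}\label{sec:char}

In this section we write $\Lambda=\Lambda(s)$ and assume that
\[
\frac1N\le s\le\frac18,\qquad\delta:=ms\Lambda\le1,\qquad0<|\theta|\le\Theta:=\pi\min\Big\{1,\frac1{s\sqrt N}\Big\}.
\]
Put $T=|\theta|\sqrt{Ns}$, $T_0=\min\{1,T\}$, and $\tau_n=\max\{1,|\theta|\sqrt{ns}\}$ for $n\le N$. The restriction on $\theta$ gives
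\begin{equation}\label{eq:theta}
\tau_n\ll s^{-1/2},\qquad|\theta|\sqrt s\ll N^{-1/4}T_0.
\end{equation}
We shall use the seminorm
\begin{equation}\label{eq:Nu}
\cN_u(F):=\sum_J\min\{1,(Ju)^{-1}\}\|F\|_{(J)}\ll\sqrt{\Lambda(u)}\,\|F\|_2.
\end{equation}

Let $0<u\le s$. Let $\chi$ be either the indicator of an arc of length $u$, or the difference of the indicators of two disjoint arcs of length $u$. Define
\[
w=\int e^{i\theta\chi},\qquad g=e^{i\theta\chi}-w,\qquad\Pi_n(x)=\exp\Big(i\theta\sum_{k\le n}\chi(Y_k-x)\Big).
\]
Thus $w=1+u(e^{i\theta}-1)$ or $w=1-2u(1-\cos\theta)$. In both cases $1/2\le|w|\le e^{-cu\theta^2}$ with an absolute $c>0$, and
\[
\int g=0,\qquad\|g\|_{BV}\ll|\theta|,\qquad\|g\|_1\ll|\theta|u,\qquad\|F*g\|_*\ll|\theta|u\,\cN_u(F).
\]

\begin{lem}\label{lem:dec}
Let $\psi$ be a bounded non-random function on $\T$, and let $n\le N$. Then
\[
\int\psi\,(\Pi_n-w^n)=M_n+\cR_n,\qquad M_n=\sum_{R<k\le n}w^{n-1-k^*}\big((\psi\Pi_{k^*})*g\big)(Y_k),
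\]
where $[\cR_n]_{m_*}\ll T_0\sqrt u\,s^{1/5}\|\psi\|_\infty$ and
\[
[M_n]_m\ll T_0\sqrt u\Big(\sqrt m\max_{l\le n}|w|^{(n-l)/2}\big[\cN_u(\psi\Pi_l)\big]_m+s^{1/5}\|\psi\|_\infty\Big).
\]
\end{lem}

\begin{proof}
We may assume that $\|\psi\|_\infty=1$. We may also assume that $u\ge N^{-10}$, since otherwise the trivial bound $O(N|\theta|u)$ for $M_n$ and $\cR_n$ suffices. By \eqref{eq:theta}, any error which is $\lesssim|\theta|u$ is acceptable. Put $H=\min\{N,1/(u\theta^2)\}$, so that $\sum_{k\le n}|w|^{n-k}\ll H$ and $Hu\theta^2\le T_0^2$. The bound for $M_n$ follows from Lemma \ref{lem:mart}(ii) with $G_l=w^{n-1-l}(\psi\Pi_l)*g$, $l<n$, for which $\Gamma\ll|\theta|u$.

Write $g_k(x)=g(Y_k-x)$. From $\Pi_k=w\Pi_{k-1}+\Pi_{k-1}g_k$ we obtain
\[
\Pi_n=w^{n-l}\Pi_l+\sum_{l<k\le n}w^{n-k}\Pi_{k-1}g_k.
\]
We apply this with $l=0$, and then to each $\Pi_{k-1}$, $k>R$, with $l=k^*$. This gives
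\[
\cR_n=\sum_{R<k\le n}w^{n-k}\eta_k+O(R|\theta|u),\qquad\eta_k=\sum_{k^*<k'<k}w^{k-1-k'}\int\psi\,\Pi_{k'-1}g_{k'}g_k.
\]
We have $\int|g_{k'}g_k|=V(Y_k-Y_{k'})$, where $V(y)=\int|g(x)g(x+y)|\,dx$ satisfies $\|V\|_{BV}\ll\theta^2u$ and $\int V\ll\theta^2u^2$. So Lemma \ref{lem:mix}(i), with $l=k-R$, gives
\begin{equation}\label{eq:overlap}
\E_l\int|g_{k'}g_k|\ll\theta^2u^2\qquad(k^*<k'<k).
\end{equation}
Hence $\eta_k\ll R\theta^2u$ and $\E_l|\eta_k|^2\ll R^2\theta^4u^3$. By Lemma \ref{lem:mart}(i),
\[
\Big[\sum_{R<k\le n}w^{n-k}(\eta_k-\E_{k-R}\eta_k)\Big]_{m_*}\lesssim\theta^2u+\sqrt{H\theta^4u^3}\ll|\theta|u.
\]

It remains to bound $\E_l\eta_k$. We replace $\Pi_{k'-1}$ by the $\cF_l$-measurable function $\Pi_l$, from which it differs by at most $R|\theta|$. By \eqref{eq:overlap} and Lemma \ref{lem:mix}(ii),
\[
\E_l\eta_k\ll R^2|\theta|^3u^2+\theta^2\sum_{d=1}^R\min\{u^2,C^{-d}+\nu\}\ll R^2|\theta|^3u^2+\theta^2u^2\Lambda(u).
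\]
These terms contribute $O(R^2|\theta|u+T_0^2u\Lambda(u))$ to $\cR_n$. This is acceptable because $\sqrt u\,\Lambda(u)\ll s^{1/5}$.
\end{proof}

We record two consequences. By \eqref{eq:Nu},
\begin{equation}\label{eq:crude}
\Big[\int\psi\,(\Pi_n-w^n)\Big]_m\ll\sqrt{mu\Lambda(u)}\,\|\psi\|_2+\sqrt u\,\|\psi\|_\infty.
\end{equation}
Next, let $F_n=e^{i\theta S_{n,s}}$ and $w_u=1+u(e^{i\theta}-1)$. Suppose that $[\cN_s(\psi F_l)]_m\le X\tau_l^{-b}$ for all $l\le n$, where $0\le b\le1/4$. We have $\tau_n^2\le\tau_l^2(1+(n-l)s\theta^2)$, so $|w_s|^{(n-l)/2}\tau_l^{-b}\ll\tau_n^{-b}$. Also $s^{1/5}\ll\tau_n^{-2/5}$. Therefore
\begin{equation}\label{eq:gain}
\Big[\int\psi\,(F_n-w_s^n)\Big]_m\ll T_0\sqrt s\,\big(\sqrt m\,X+\|\psi\|_\infty\big)\tau_n^{-b}.
\end{equation}

The next lemma improves on the trivial bound $\cN_s(F_n)\ll\sqrt\Lambda$ and provides decay in $\theta$.

\begin{lem}\label{lem:low}
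For $n\le N$ we have $[\cN_s(F_n)]_m\ll(1+\sqrt{ms}\,\Lambda)\,\tau_n^{-1/8}$.
\end{lem}

\begin{proof}
For real $J\ge1$ put $\|F\|_{\le J}^2=\sum_{0<|j|\le J}|\widehat F(j)|^2$ and $\Delta_J(v)=2J\max\{1-2J|v|,0\}$, where $|v|\le1/2$. Let $\rho_F(v)=\int F(x+v)\overline{F(x)}\,dx$. The probability density $\Delta_J$ has non-negative Fourier coefficients, which are at least $4/\pi^2$ for $|j|\le J$. Hence
\begin{equation}\label{eq:auto}
\|F\|_{\le J}^2\ll\int(\Delta_J-1)\rho_F\le\int\Delta_J\,\rho_F.
\end{equation}
Observe that $F_n(x+v)\overline{F_n(x)}$ is the function $\Pi_n(x)$ associated with $\chi(y)=\chi_s(y-v)-\chi_s(y)$. Here $u=\min\{s,|v|\}$, and $w$ equals $w(v):=1-2u(1-\cos\theta)$.

\emph{Step 1.} By \eqref{eq:crude}, $[\rho_{F_n}(v)-w(v)^n]_m\ll\sqrt\delta$. Since $w(v)$ is constant for $|v|\ge s$, \eqref{eq:auto} gives
\begin{equation}\label{eq:step1}
\big[\|F_n\|_{\le J}^2\big]_m\ll Js+\sqrt\delta.
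\end{equation}

\emph{Step 2.} Let $\|\psi\|_2\le1$ and $\|\psi\|_\infty\le A\le2\sqrt m$, and take $J=\tau_n/s$. On the support of $\Delta_J$ we have $u=|v|$ and $mu\Lambda(u)\ll\delta/\tau_n$, by \eqref{eq:theta}. We apply \eqref{eq:crude} to the function $\psi(x+v)\overline{\psi(x)}$, whose $L^2$ and $L^\infty$ norms are at most $A$ and $A^2$. This gives
\[
\big[\rho_{\psi F_n}(v)-w(v)^n\rho_\psi(v)\big]_m\ll A\sqrt{\delta/\tau_n}.
\]
Moreover $|\rho_\psi|\le1$ and $\int\Delta_J(v)w(v)^n\,dv\ll\min\{1,J/(n\theta^2)\}\ll1/\tau_n$. Thus
\begin{equation}\label{eq:step2}
\big[\|\psi F_n\|_{\le\tau_n/s}^2\big]_m\ll(1+A\sqrt\delta)\,\tau_n^{-1/2}.
\end{equation}
This holds for every $n\le N$. Since $\cN_s(F)\ll\sqrt\Lambda\,\|F\|_{\le\tau/s}+\|F\|_2/\tau$ for $\tau\ge1$, we deduce from \eqref{eq:gain} that
\begin{equation}\label{eq:step2b}
\Big[\int\psi\,(F_n-w_s^n)\Big]_m\ll\sqrt\delta\,(1+A\sqrt\delta)^{1/2}\tau_n^{-1/4}.
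\end{equation}

\emph{Step 3.} Fix $n$ and put $A_0=\delta^{-1/2}\tau_n^{1/6}$. Let $\mathcal C$ be the set of trigonometric polynomials $\psi$ with frequencies $0<|j|\le2m$ such that $\|\psi\|_2\le1$ and $\|\psi\|_\infty\le A_0$. These automatically satisfy $\|\psi\|_\infty\le2\sqrt m$. The set $\mathcal C$ is the unit ball of a norm on a real space of dimension $8m$, so it contains a $\frac12$-net in that norm with at most $5^{8m}$ elements. The supremum of $|\int\psi F_n|$ over $\mathcal C$ is at most twice its maximum over the net. By \eqref{eq:max} and \eqref{eq:step2b},
\[
\Big[\sup_{\psi\in\mathcal C}\Big|\int\psi F_n\Big|\Big]_m\ll\sqrt\delta\,\tau_n^{-1/6}.
\]
Let $f$ be the Fej\'er mean of $F_n$ with the constant term removed,
\[
f(x)=\sum_{0<|j|\le2m}\Big(1-\frac{|j|}{2m}\Big)\widehat F_n(j)e(jx).
\]
Then $\|f\|_\infty\le2$, $\int\overline fF_n\ge\|f\|_2^2$ and $\|F_n\|_{\le m}\le2\|f\|_2$. Either $\|f\|_2\le2/A_0$, or $\overline f/\|f\|_2$ belongs to $\mathcal C$. It follows that
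\begin{equation}\label{eq:step3}
\big[\|F_n\|_{\le m}\big]_m\ll\sqrt\delta\,\tau_n^{-1/6}.
\end{equation}

\emph{Step 4.} We split the sum defining $\cN_s(F_n)$ into three ranges. There are $O(\Lambda)$ terms with $2J\le m$, as $m\le1/s$. By Cauchy--Schwarz and \eqref{eq:step3}, they contribute $O(\sqrt{ms}\,\Lambda\,\tau_n^{-1/6})$. The terms with $2J>1/s$ sum to $O(\|F_n\|_{\le\tau_n/s}+1/\tau_n)$, so they contribute $O(\tau_n^{-1/4})$ by \eqref{eq:step2} with $\psi=1$. For $m<2J\le1/s$, we combine \eqref{eq:step1} and \eqref{eq:step2} by H\"older's inequality to get
\[
\big[\|F_n\|_{(J)}\big]_m\ll\big((Js)^{1/4}+\delta^{1/8}\big)\tau_n^{-1/8}.
\]
The number of these terms is $\ll\log(e/(ms))\ll(ms)^{-1/16}$. The lemma follows, since
\[
\delta^{1/8}(ms)^{-1/16}=(\sqrt{ms}\,\Lambda)^{1/8}\le1+\sqrt{ms}\,\Lambda.\qedhere
\]
\end{proof}

We now compare $S_{n,u}$ with a binomial variable. Put
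\[
\Phi_{n,u}(\theta)=\int e^{i\theta S_{n,u}}-w_u^n,
\]
and let $\mathcal G$ be the set of pairs $(n,u)$ with $N/2\le n\le N$ and $u\in[s/2,s]\cap N^{-4}\Z$.

\begin{prop}\label{prop:char}
For $n\le N$ we have
\begin{equation}\label{eq:char}
[\Phi_{n,s}(\theta)]_m\ll\varepsilon_m(s)\,T_0\,\tau_n^{-1/8}.
\end{equation}
If $m\ge\log\log N$ and $s\ge2/N$, then also
\begin{equation}\label{eq:charmax}
\Big[\max_{(n,u)\in\mathcal G}|\Phi_{n,u}(\theta)|\Big]_m\ll\varepsilon_m(s)\min\{T,T^{-1/16}\}.
\end{equation}
\end{prop}

\begin{proof}
The first bound follows from Lemma \ref{lem:low} and \eqref{eq:gain}. For the second, write $\tau=\tau_N$ and $z_u=w_ue^{-i\theta u}$. For $u\le s$ we have $|z_u|\le1$, $z_u-1\ll s\theta^2$ and $\partial z_u/\partial u\ll\theta^2$. When $\chi=\chi_u$ and $\psi=1$, the term $M_n$ in Lemma \ref{lem:dec} equals $e^{i\theta(n-1)u}\widetilde M_{n,u}$, where
\begin{equation}\label{eq:Mtilde}
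\widetilde M_{n,u}=(e^{i\theta}-1)\sum_{R<k\le n}(\Psi_{k^*}*\gamma_u)(Y_k),\qquad\Psi_l=z_u^{n-1-l}e^{i\theta U_{l,u}}.
\end{equation}
Take $(n,u),(n',u')\in\mathcal G$ with $0\le n-n'\le\eta N$ and $|u-u'|\le\eta s$, where $\eta\le1$. Let $\Psi_l'$ correspond to $(n',u')$. Either $u=u'$ or $|u-u'|\ge N^{-4}$, so \eqref{eq:Uinc} gives, for $l<n'$,
\[
\big[\|\Psi_l-\Psi_l'\|_2\big]_{m_*}\lesssim T^2\eta+T\sqrt\eta\ll\tau^2\sqrt\eta.
\]
By \eqref{eq:Nu} we also have
\[
\|\Psi_l*\gamma_u-\Psi_l'*\gamma_{u'}\|_*\lesssim s\|\Psi_l-\Psi_l'\|_2+\eta s,\qquad\|\Psi_l*\gamma_u\|_*\lesssim s.
\]
Applying Lemma \ref{lem:mart}(ii) separately to $k\le n'$ and to $n'<k\le n$, we obtain
\[
\big[\widetilde M_{n,u}-\widetilde M_{n',u'}\big]_{m_*}\lesssim\sqrt s\,T\tau^2\sqrt\eta+|\theta|s.
\]
Choose $\eta=(\tau\log N)^{-K_0}$ with a large constant $K_0$. By \eqref{eq:theta} and the bound for $\cR_n$ in Lemma \ref{lem:dec},
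\[
\big[\,|\Phi_{n,u}(\theta)|-|\Phi_{n',u'}(\theta)|\,\big]_{m_*}\ll\sqrt s\,T_0\,\tau^{-2/5}.
\]
By \eqref{eq:max}, the same holds for the maximum over all such pairs. It is therefore enough to prove \eqref{eq:charmax} on a subset of $\mathcal G$ with $O(\eta^{-2})$ points. There we use \eqref{eq:char}, with $u$ in place of $s$, together with \eqref{eq:max}. The loss is $\eta^{-2/m}\ll\tau^{1/16}$, because $m\ge\log\log N$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:measure}}

If $s>1/8$ or $ms\Lambda(s)>1$, then $\varepsilon_m(s)\gg1$ and the required bounds for $D_N$ are trivial. When estimating $D_N$, we may therefore use the results of Section \ref{sec:char}.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Put $s=L/N$. The number variance is covered by Corollary \ref{cor:var}. By Lemma \ref{lem:smooth}, \eqref{eq:char} and Minkowski's inequality,
\[
[D_N(L,\cdot)]_m\ll\sqrt s+\varepsilon_m(s)\int_0^\infty\min\{T,T^{-1/8}\}\,\frac{dT}T\ll\varepsilon_m(s).\qedhere
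\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=2^h$ and $m=\lceil3\log\log N\rceil$, and let $s$ be one of the $h$ powers of $2$ in $[2/N,1]$. Put
\[
X_{N,s}=\max_{N/2\le n\le N}\ \sup_{s/2\le u\le s}\Big(D_n(nu,\alpha)+\Big|\frac{\Sigma_n^2(nu,\alpha)}{nu}-1\Big|\Big).
\]
Rounding $u$ to $N^{-4}\Z$ changes $D_n(nu,\alpha)$ by $O(N^{-3})$. So the preceding proof, with \eqref{eq:charmax} in place of \eqref{eq:char}, shows that $[X_{N,s}]_m\ll\varepsilon_m(s)$. By Markov's inequality,
\[
\PP\big(X_{N,s}>e[X_{N,s}]_m\big)\le e^{-m}\ll h^{-3},
\]
which is summable over $s$ and $h$. If $N/2\le n\le N$ and $1\le L\le n$, then $L/n\in[s/2,s]$ for one of these $s$, and $\varepsilon_m(s)\ll\cE_n(L)$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Lower bounds -- proof of Theorem \ref{thm:sharp}}

We work along the sequence $N=N_h=2^{h^2}$, and write
\[
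s=L/N,\quad\lambda=\log\log N,\quad\Lambda=\Lambda(s),\quad\gamma=\gamma_s,\quad Z_l=U_{l,s}/\sqrt L.
\]
In both cases of the theorem $s\to0$. Let $\cS_1$ be the set of $h$ with $s\lambda\Lambda^2\le2$, and let $\cS_2$ be its complement. Then $\cE_N(L)\asymp\sqrt{s\lambda}$ on $\cS_1$, and $\cE_N(L)\asymp s\lambda\Lambda$ on $\cS_2$. In case (a), all large $h$ belong to $\cS_1$. In case (b), $\sum1/h$ diverges over at least one of the two sets. The theorem thus follows from Propositions \ref{prop:lower1} and \ref{prop:lower2}.

\begin{prop}\label{prop:lower1}
Suppose that $\sum_{h\in\cS_1}1/h=\infty$. Let $X$ be either $D_N$ or $|\Sigma_N^2/L-1|$. Then almost surely $X\gg\sqrt{s\lambda}$ for infinitely many $h\in\cS_1$.
\end{prop}

\begin{proof}
Let $h\to\infty$ in $\cS_1$, and take $m=\lceil\lambda\rceil$. Then $\sqrt{ms}\,\Lambda\ll1$ and $\varepsilon_m(s)\to0$. Since $e^{-m}\ll h^{-2}$, any sequence of random variables $X_h$ almost surely satisfies
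\begin{equation}\label{eq:eventually}
|X_h|\le e[X_h]_m\qquad\text{for all large }h.
\end{equation}

\emph{Step 1: reduction to a lacunary sum.} Fix $0<t<1$. We construct real $\cF_l$-measurable functions $F_l$, $l<N$, such that the functions $G_l=F_l*\gamma/s$ satisfy
\begin{gather}
\sqrt{s/N}\,\Big|\sum_{R<k\le N}G_{k^*}(Y_k)\Big|\ll_tX+\cR,\qquad[\cR]_m\ll\sqrt s,\label{eq:red1}\\
\big[\|F_l-Z_l\|_2\big]_m\ll t+o(1),\qquad\big[\|G_l\|_*\big]_m\ll_t1,\qquad[\Gamma]_m\le N^{1/10},\label{eq:red2}
\end{gather}
as well as $\|G_l'\|_\infty\le N^{12}$. Here $\Gamma$ is as in Lemma \ref{lem:mart}.

For the number variance, let $F_l$ be the Fourier partial sum of $Z_l$ over $|j|\le N^5$. Then $G_l$ is $\sqrt{s/N}$ times the function $G_l$ in the proof of Proposition \ref{prop:quad}, with $\omega=\omega_s$. The claims follow from \eqref{eq:Qdec}, \eqref{eq:Qerr}, \eqref{eq:Gstar} and \eqref{eq:varQ}.

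For $D_N$ we use the test function
\[
f(z)=\int_{-1}^1(1-|y|)e^{ityz}\,dy=\Big(\frac{\sin(tz/2)}{tz/2}\Big)^2,
\]
whose total variation on $\R$ is $O(1)$. Write $\theta=ty/\sqrt L$, so that $|\theta|\le\Theta$. Comparing $\int f(Z_N)$ with its value for the binomial law, and using \eqref{eq:BH}, we get
\[
\int_{-1}^1(1-|y|)e^{-i\theta L}\Phi_{N,s}(\theta)\,dy\ll D_N+s.
\]
By Lemma \ref{lem:dec} and \eqref{eq:Mtilde}, and since $1*\gamma=0$, \eqref{eq:red1} holds with
\[
F_l=-\frac6{t^2}\int_{-1}^1(1-|y|)\,b_l(y)\,(e^{ityZ_l}-1)\,dy,\qquad b_l(y)=\sqrt L\,(e^{i\theta}-1)e^{-i\theta s}z_s^{N-1-l}.
\]
This function is real, because $y\mapsto-y$ conjugates the integrand. We have $b_l(y)=ity+O(t^2)$. Hence $F_l\ll1/t$, which bounds $\Gamma$ and $G_l'$, and Lemma \ref{lem:low} bounds $\|G_l\|_*$. As $\int_{-1}^1(1-|y|)y^2\,dy=1/6$, we also get
\[
|F_l-Z_l|^2\ll Z_l^2\big(t^2+\min\{1,t^2Z_l^2\}\big)\ll t^2Z_l^2+t^{-2}\big(\tfrac12t^2Z_l^2-1+\cos tZ_l\big).
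\]
By Corollary \ref{cor:var} and \eqref{eq:char}, the integral of the right side equals its expectation for the binomial law, up to an error which is $o(1)$ in the norm $[\,\cdot\,]_m$. That expectation is $O(t^2)$: indeed $y^2/2-1+\cos y\le y^4$, and the fourth central moment of the binomial law with parameters $l,s$ is at most $4L^2$. This proves \eqref{eq:red2}.

\emph{Step 2: the conditional variance is bounded below.} Let $\mathcal L$ be the set of multiples of $B$ in $[N_{h-1},N-B]$. For $l\in\mathcal L$ put $\cB_l=[l+r,l+B]\cap\Z$ and
\[
\xi_l=\sum_{k\in\cB_l}G_l(Y_k),\qquad v_l=(B^{-1}\E_l\xi_l^2)^{1/2},\qquad\kappa_l=\|F_l-Z_l\|_2.
\]
A lacunary sum may telescope, so we must rule out cancellation in $\xi_l$. Fix a large $P$. Let $\cJ$ be the set of integers in $[0.4/s,0.6/s]$ with no prime factor at most $P$. Put $\omega(j)=(\widehat\gamma(j)/s)^4$ and $\sigma_l^2=(ls/N)\sum_{j\in\cJ}\omega(j)$. By Mertens' theorem, for large $h$,
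\[
\frac l{N\log P}\ll\sigma_l^2\le1.
\]
For $j\in\cJ$ we have $\sin^2(\pi js)\ge0.9$, so that $\omega(qj)\le\omega(j)/(0.9q^2)^2$ for integers $q\ge2$.

Write $\|G\|_{\mathcal A}^2=\sum_{j\in\mathcal A\cap\Z}|\widehat G(j)|^2$, and let $G_l^0=Z_l*\gamma/s$. Then $|\widehat{G_l^0}(j)|^2=(s/N)\omega(j)|W_l(j)|^2$. We apply Proposition \ref{prop:quad}(ii), with exponent $m'=m+\lceil\Lambda\rceil$, to the restrictions of $\omega$ to $\pm q\cJ$ for $q\le P$ and to $\pm(\cJ\cap p\Z)$ for $p\le1/s$. There are at most $e^\Lambda$ such weights, and $\varepsilon_{m'}(s)\to0$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:masses}
\|G_l^0\|_\cJ=\sigma_l+o(1),\quad\|G_l^0\|_{q\cJ}\le\frac{\sigma_l}{0.9q^2}+o(1),\quad\|G_l^0\|_{\cJ\cap p\Z}\le p^{-1/2}+o(1),
\end{equation}
uniformly in $l$, $2\le q\le P$ and $p\ge1$. By Corollary \ref{cor:var} we may also assume that $\|Z_l\|_2\le2$ for all $l$.

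Let $H(y)=\sum_{j\in\cJ}\widehat{G_l^0}(j)e(jy)$, fix $k'\in\cB_l$, and consider
\begin{equation}\label{eq:cov}
\sum_{k\in\cB_l}\E_l\big(G_l(Y_k)\overline{H(Y_{k'})}\big).
\end{equation}
We replace each $Y_k$ by $\alpha a_k$ and expand in Fourier series. By \eqref{eq:scales}, up to an error $o(1)$ we need only keep the frequencies $j'\ne0$ of $G_l$ and $j\in\cJ$ of $H$ with $|j'-ja_{k'}/a_k|\le N^{-3}$. Since $j\le N$, for a given $k$ all these pairs have the same ratio $j'/j=q/p$, written in lowest terms, and $q/p=(1+O(N^{-3}))a_{k'}/a_k$. So the fractions belonging to different $k$ differ by a factor of at least $\sqrt C$, and only $k=k'$ gives the fraction $1$. As $p\mid j$, either $p=1$ or $p>P$.

The term $k=k'$ equals $\sigma_l^2+O(\kappa_l)+o(1)$. Any other term is at most
\[
\|G_l^0\|_{\cJ\cap p\Z}\,\|G_l\|_{(q/p)\cJ}
\]
in modulus. On $(q/p)\cJ$ we have $\widehat\gamma/s\ll\min\{1,p/q\}$. Consider first the terms with $p=1$. Here $\|G_l-G_l^0\|_{q\cJ}\ll\kappa_l/q$ and $\|G_l^0\|_{q\cJ}\ll1/q$, and the values of $q$ grow geometrically. Since $\sum_{q\ge2}1/(0.9q^2)<3/4$, \eqref{eq:masses} bounds the total of these terms by
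\[
\tfrac34\sigma_l^2+O(\kappa_l+1/P)+o(1).
\]
Next, each dyadic interval meets $O(1)$ of the sets $(q/p)\cJ$. So the terms with $p>P$ total
\[
\ll(1+\kappa_l)\sum_{q/p}\frac{\min\{1,p/q\}}{\max\{P,p/q\}^{1/2}}+o(1)\|G_l\|_*\ll(1+\kappa_l)\frac{\log P}{\sqrt P}+o(1)\|G_l\|_*.
\]
On the other hand, the average of \eqref{eq:cov} over $k'\in\cB_l$ is $O(v_l)$, by Cauchy--Schwarz and Lemma \ref{lem:mix}(iii) applied to $H$. We conclude that
\[
\sigma_l^2\ll v_l+\kappa_l+P^{-1/2}\log P+o(1)\big(1+\|G_l\|_*\big).
\]

Now average over $l\in\mathcal L$. The left side has average $\gg1/\log P$. By \eqref{eq:red2}, Minkowski's inequality and \eqref{eq:eventually}, the averages of $\kappa_l$ and $\|G_l\|_*^2$ are eventually $O(t)$ and $O_t(1)$. We choose $P$ large and then $t$ small, both in terms of $C$. The average of $v_l$ is then $\gg1$. The average of $v_l^2$ is $\ll1$, by Lemma \ref{lem:mix}(iii).

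\emph{Step 3: large values.} The variables $d_l=N^{-1/2}(\xi_l-\E_l\xi_l)$, $l\in\mathcal L$, are martingale differences, since $\xi_l$ is $\cF_{l+B}$-measurable. Also $\E_l\xi_l\ll N^{-80}$. By Step 2 and \eqref{eq:red2}, there are constants $c_1,c_2>0$ such that almost surely, for large $h$,
\begin{equation}\label{eq:good}
c_1\le\sum_{l\in\mathcal L}\E_ld_l^2\le c_2,\qquad\max_l\|G_l\|_\infty\le N^{1/9}.
\end{equation}
Replace $d_l$ by zero from the first $l$ at which $\sum_{l'\le l}\E_{l'}d_{l'}^2>c_2$ or $\|G_l\|_\infty>N^{1/9}$. This preserves the martingale property, and changes nothing when \eqref{eq:good} holds. We now have $|d_l|\le N^{-1/3}$. Hence, for $y\ll\sqrt\lambda$,
\[
\tfrac14y^2\,\E_ld_l^2\le\log\E_le^{yd_l}\le y^2\,\E_ld_l^2.
\]
Put $\mathcal M_y=\prod_l(e^{yd_l}/\E_le^{yd_l})$, and take $y=\sqrt{\lambda/(8c_2)}$. Conditionally on $\cF_{N_{h-1}}$, both $\mathcal M_y$ and $\mathcal M_{2y}$ have mean $1$, and
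\[
\mathcal M_y^2\le e^{4c_2y^2}\mathcal M_{2y}\le h\,\mathcal M_{2y}.
\]
We apply the Paley--Zygmund inequality, as is done for independent points in \cite{AHM}. It shows that $\mathcal M_y\ge1/2$ with conditional probability at least $1/(4h)$. The corresponding events for smaller $h$ are unions of dyadic intervals belonging to $\cF_{N_{h-1}}$. By L\'evy's conditional Borel--Cantelli lemma, almost surely $\mathcal M_y\ge1/2$ for infinitely many $h\in\cS_1$. For large such $h$, \eqref{eq:good} gives $y\sum_ld_l\ge c_1y^2/4-\log2$, and so $\sum_l\xi_l\gg\sqrt{N\lambda}$.

Only $o(N)$ indices $k\le N$ lie outside the blocks $\cB_l$. By Lemma \ref{lem:mart}(ii), \eqref{eq:red2} and \eqref{eq:eventually}, they contribute $o(\sqrt{N\lambda})$ to the sum in \eqref{eq:red1}. As $\cR\ll\sqrt s$ for large $h$, the proposition follows.
\end{proof}

\begin{prop}\label{prop:lower2}
Let $a_n=2^n$, suppose that $\sum_{h\in\cS_2}1/h=\infty$, and put $\delta=s\lambda\Lambda$. Then almost surely each of the bounds $D_N\gg\min\{1,\delta\}$ and $\Sigma_N^2/L-1\gg\delta$ holds for infinitely many $h\in\cS_2$.
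\end{prop}

\begin{proof}
For large $h\in\cS_2$ we have $s\ge\lambda^{-2}$ and $\delta\ge1/\lambda$. Modulo one, $Y_k$ is the binary fraction formed by the digits of $\alpha$ in positions $k+1,\dots,k+d$, where $d=\lceil100\log_2N\rceil$. Put $N'=2N_{h-1}$ and
\[
\widetilde Z(x)=L^{-1/2}\sum_{N'<k\le N}\gamma(Y_k-x).
\]
This depends only on the digits in positions $(2N_{h-1},2N_h]$, so these functions are independent for different $h$. Since $N'/N=4^{1-h}$, Theorem \ref{thm:main} applied at $N'$ shows that almost surely
\begin{equation}\label{eq:early}
\|Z_N-\widetilde Z\|_2\le\lambda^{-5}\qquad\text{for all large }h\in\cS_2.
\end{equation}

Let $\zeta=\frac14\sqrt{\lambda/N}$. Let $\mu$ be the measure under which the digits are independent, those in positions $(N',2N]$ equal $0$ with probability $(1+\zeta)/2$, and the others are unbiased. Then $\E(d\mu/d\PP)^2\le(1+\zeta^2)^{2N}\le h^{1/4}$. By Cauchy--Schwarz, every event $E$ satisfies
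\begin{equation}\label{eq:tilt}
\PP(E)\ge h^{-1/4}\mu(E)^2.
\end{equation}
Denote the mean and the variance of $\widetilde Z(x)$ under $\mu$ by $M(x)$ and $\sigma(x)^2$.

Let $\varphi_b(y)=(-1)^{\lfloor2^by\rfloor}$ be the Rademacher functions. Under $\mu$, each $Y_k$ with $N'<k\le N$ is distributed as the truncation of a variable with density
\[
\prod_{b=1}^d(1+\zeta\varphi_b)=1+\zeta\sum_{b=1}^d\varphi_b+O(\zeta^2d^2).
\]
Hence
\[
M=\frac{\sqrt{s\lambda}}4\Big(1-\frac{N'}N\Big)\sum_{b=1}^d\frac{\varphi_b*\chi_s}s+O(N^{-1/3}).
\]
We have $\|\varphi_b*\chi_s/s-\varphi_b\|_2\ll(2^bs)^{1/2}$ and $\|\varphi_b*\chi_s/s\|_\infty\le\min\{1,2^{-b}/s\}$. So the last sum differs from $\sum_{2^b\le1/s}\varphi_b$ by $O(1)$ in $L^2(\T)$. The $\varphi_b$ are independent signs, and the de Moivre--Laplace theorem gives
\begin{equation}\label{eq:drift}
|M|\gg\sqrt\delta\quad\text{on a set of measure at least }\tfrac12.
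\end{equation}
Also $\|M\|_\infty\ll\sqrt{s\lambda}\,\Lambda\ll\lambda$.

The summands of $\widetilde Z(x)$ are $d$-dependent, and passing from $\PP$ to $\mu$ changes the covariance of $\gamma(Y_k-x)$ and $\gamma(Y_{k'}-x)$ by $O(\zeta d)$. Under $\PP$, Lemma \ref{lem:mix} shows that this covariance is $s(1-s)+O(\nu)$ for $k=k'$. For $k\ne k'$ it is $O(2^{-|k-k'|}+\nu)$, and its modulus has integral $O(s^2)$ over $x$, as in \eqref{eq:overlap}. Summing over $k,k'$, we find that
\begin{equation}\label{eq:sigma}
\|\sigma^2\|_\infty\ll1/s\le\lambda^2,\qquad\int|\sigma-1|\le\int|\sigma^2-1|\ll s\Lambda=o(\min\{1,\delta\}).
\end{equation}

Apply Lemma \ref{lem:stein}, for each $x$, to $f_1(z)=e^{-z^2/2}$ and $f_2(z)=\min\{z^2,\lambda^4\}$. By \eqref{eq:drift} and \eqref{eq:sigma}, there is a constant $c>0$ such that for large $h\in\cS_2$,
\begin{align*}
\E_\mu\int f_1(\widetilde Z)&=\frac1{\sqrt2}\int e^{-M^2/4}+O(s\Lambda)\le\frac1{\sqrt2}-2c\min\{1,\delta\},\\
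\E_\mu\int f_2(\widetilde Z)&=\int(M^2+\sigma^2)+o(\delta)\ge1+2c\delta.
\end{align*}
As $0\le f_1\le1$ and $0\le f_2\le\lambda^4$, each of the events
\[
\int f_1(\widetilde Z)\le\frac1{\sqrt2}-c\min\{1,\delta\},\qquad\int f_2(\widetilde Z)\ge1+c\delta
\]
has $\mu$-measure $\gg\lambda^{-5}$. By \eqref{eq:tilt}, its probability is at least $1/h$ for large $h$. By independence, each event almost surely occurs for infinitely many $h\in\cS_2$. In view of \eqref{eq:early}, the second gives $\|Z_N\|_2^2\ge1+c\delta/2$. The first gives $D_N\gg\min\{1,\delta\}$, because $|\int f_1(Z_N)-1/\sqrt2|\le2D_N+O(L^{-1/2})$.
\end{proof}

\appendix

\section{Poisson and normal approximation}

We record two consequences of standard results. By Barbour and Hall \cite{BH}, the total variation distance between the binomial and Poisson laws satisfies
\begin{equation}\label{eq:BH}
d_{TV}\big(\mathrm{Bin}(n,u),\mathrm{Po}(nu)\big)\le u.
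\end{equation}

\begin{lem}\label{lem:smooth}
Let $s$, $\Theta$ and $w_u$ be as in Section \ref{sec:char}, and let $N/2\le n\le N$ and $s/2\le u\le s$. If $X$ is an integer-valued random variable with characteristic function $\phi$, then
\[
\sup_y\big|\PP(X\le y)-\PP(\mathrm{Po}(nu)\le y)\big|\ll\sqrt s+\int_{-\Theta}^\Theta|\phi(\theta)-w_u^n|\,\frac{d\theta}{|\theta|}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:BH} we may replace the Poisson law by the binomial law, whose characteristic function is $w_u^n$. If $\Theta=\pi$, use Fourier inversion and the bound $|\sum_{j=a}^be^{-ij\theta}|\le\pi/|\theta|$. Otherwise we use the general form of Esseen's inequality \cite[Chapter V, \S1]{Petrov}: distribution functions $F_1,F_2$ with characteristic functions $\phi_1,\phi_2$ satisfy
\[
\sup|F_1-F_2|\ll\int_{-\Theta}^\Theta|\phi_1-\phi_2|\,\frac{d\theta}{|\theta|}+\sup_y\big(F_2(y+1/\Theta)-F_2(y)\big).
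\]
The atoms of the binomial law are $O((Ns)^{-1/2})$, so the last term is $\ll\Theta^{-1}(Ns)^{-1/2}\ll\sqrt s$.
\end{proof}

\begin{lem}\label{lem:stein}
Let $X$ be the sum of a $d$-dependent sequence of at most $N$ real random variables, each bounded in modulus by $N^{-0.49}$, where $1\le d\le N^{0.01}$. Let $X'$ be a normal variable with the same mean and variance as $X$. Then every Lipschitz function $f$ satisfies
\[
\E f(X)-\E f(X')\ll N^{-1/7}\sup|f'|.
\]
\end{lem}

\begin{proof}
Assume that $\sup|f'|=1$. Let $X_k$ be the centred summands, and let $\sigma^2$ be the variance of $X$. The difference is at most $2\sigma$, so we may assume that $\sigma\ge N^{-1/7}$. Stein's method for dependency neighbourhoods \cite[\S3.2]{Ross} bounds it by
\[
\ll\frac{d^2}{\sigma^2}\sum_k\E|X_k|^3+\frac{d^{3/2}}\sigma\Big(\sum_k\E X_k^4\Big)^{1/2}\ll N^{-0.45+2/7}\le N^{-1/7}.\qedhere
\]
\end{proof}

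\begin{thebibliography}{99}

\bibitem{AHM} C. Aistleitner, S. H\"ormann and M. Manskova, \emph{On the asymptotic behavior of the number variance of random points on the unit torus}, arXiv:2610.11687.

\bibitem{AY} C. Aistleitner and N. Yesha, \emph{Almost sure asymptotics for the number variance of dilations of integer sequences}, arXiv:2504.00708.

\bibitem{BH} A. D. Barbour and P. Hall, \emph{On the rate of Poisson convergence}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 473--480.

\bibitem{Berkes} I. Berkes, \emph{On the asymptotic behaviour of $\sum f(n_kx)$. Main theorems}, Z. Wahrsch. Verw. Gebiete \textbf{34} (1976), 319--345.

\bibitem{CY} S. Chaubey and N. Yesha, \emph{The distribution of spacings of real-valued lacunary sequences modulo one}, Mathematika \textbf{68} (2022), 416--428.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

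\bibitem{Petrov} V. V. Petrov, \emph{Sums of independent random variables}, Springer, 1975.

\bibitem{Philipp} W. Philipp, \emph{Limit theorems for lacunary series and uniform distribution mod 1}, Acta Arith. \textbf{26} (1975), 241--251.

\bibitem{PS} W. Philipp and W. Stout, \emph{Almost sure invariance principles for partial sums of weakly dependent random variables}, Mem. Amer. Math. Soc. \textbf{161} (1975).

\bibitem{Pinelis} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem{Ross} N. Ross, \emph{Fundamentals of Stein's method}, Probab. Surv. \textbf{8} (2011), 210--293.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function of real-valued lacunary sequences}, Illinois J. Math. \textbf{64} (2020), 583--594.

\bibitem{RZ} Z. Rudnick and A. Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. \textbf{14} (2002), 691--712.

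\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\bibitem{Yesha} N. Yesha, \emph{Intermediate-scale statistics for real-valued lacunary sequences}, arXiv:2208.04702.

\end{thebibliography}

\end{document}
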